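# Localized traveling waves of the zero-energy Novikov–Veselov equation: an elementary nonexistence proof and the exact set of exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazeykina stated that the zero-energy Novikov–Veselov equation has no nonzero traveling wave decaying like $|z|^{-4-\varepsilon}$. We show that this statement holds for a velocity $c\in\mathbb C$ exactly when $c^3\notin(-\infty,0]$. For these velocities we give a short proof without scattering theory, which needs only decay $|z|^{-2-\varepsilon}$. For every other velocity we give a smooth counterexample. The same short proof excludes waves of mean zero and rapidly decreasing waves at all velocities.

## 1. Introduction

Write $z=x+iy$, $\partial=\frac12(\partial_x-i\partial_y)$ and $\bar\partial=\frac12(\partial_x+i\partial_y)$. The Novikov–Veselov equation at zero energy is
$$\partial_t v=4\operatorname{Re}\big(4\partial^3v+\partial(vw)\big),\qquad \bar\partial w=-3\partial v,\qquad v\text{ real}.$$
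For a traveling wave $v=V(z-ct)$ with $c\in\mathbb C$, putting $W=w(\cdot,0)$ gives
$$\operatorname{Re}\,\partial\big(8\partial^2V+2VW+cV\big)=0,\qquad \bar\partial W=-3\partial V. \tag{1}$$
By a *wave of velocity $c$* we mean a distributional solution of (1) with $V$ real and $C^1$, $W$ continuous, and $W\to0$ at infinity. If $V=0$, then each $w(\cdot,t)$ that tends to $0$ at infinity vanishes by Liouville's theorem. So only $V$ is at issue.

### Previous results

The main theorem of [K1] is the following statement.

> **(K)** If a wave has $V\in C^3$, and $V$ and its derivatives of order at most $3$ are $O(|z|^{-4-\varepsilon})$ for some $\varepsilon>0$, then $V=W=0$.

The argument in [K1] follows ideas of R. Novikov [N]. It uses regularized Faddeev eigenfunctions, the evolution of seven scattering coefficients, and a $\bar\partial$-equation for a Fredholm determinant. I know of no other argument for (K). Scattering methods also exclude localized waves of conductivity type at zero energy [K2], and waves with decay $|z|^{-3-\varepsilon}$ at nonzero energy [K3].

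**Statement (K) cannot be proved as printed, because it is false.** It allows $c=0$, and the pair
$$V=-\frac{32|z|^2}{(1+|z|^4)^2},\qquad W=\frac{48\,\bar z^2(1-|z|^4)}{(1+|z|^4)^2} \tag{2}$$
satisfies $\bar\partial W=-3\partial V$ and
$$4\partial^2V=\frac{1536\,\bar z^2|z|^2(1-|z|^4)}{(1+|z|^4)^4}=-VW.$$
Thus (2) is a stationary wave with decay $|z|^{-6}$. This solution is known: it is the lump $Q_{2,0}$ of Kazeykina and Muñoz [KM]; see also Chang [C] and [KK, §2.3]. We will show that assuming $c\ne0$ does not repair (K) either.

### New results

Let
$$\Sigma=\{c\in\mathbb C:\ c^3\in(-\infty,0]\}.$$
This is the union of the three closed rays with arguments $\pi$ and $\pm\pi/3$.

**Theorem 1.** *Let $(V,W)$ be a wave of velocity $c$ with $|V|+|\nabla V|\le C(1+|z|)^{-\rho}$. Then $V=W=0$ in each of the following cases:*

- **(a)** *$\rho>2$ and $c\notin\Sigma$;*
- **(b)** *$\rho>3$ and $\int V=0$;*
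- **(c)** *$\rho>3$ and $V=O(|z|^{-n})$ for every $n$.*

**Theorem 2.**

- **(a)** *For every $c\in\Sigma$ there is a nonzero smooth wave of velocity $c$ such that $V$ and all its derivatives are $O(|z|^{-6})$.*
- **(b)** *For every $n$ there is a nonzero smooth rational wave of velocity $0$ such that $V$ and all its derivatives are $O(|z|^{-n})$.*

**Corollary.** *Statement (K) holds for the velocity $c$ if and only if $c\notin\Sigma$.*

Theorem 1(a) therefore proves (K), under weaker hypotheses, at every velocity where it is true. Theorem 2(b) shows that no fixed power of decay suffices in Theorem 1(c). To my knowledge both theorems are new, apart from the cases covered by example (2).

The whole nonexistence proof is in Section 2. After a rotation, (1) is a hyperbolic equation with $x$ as time, and a localized wave has zero data at $x=+\infty$. Gronwall's inequality then forces it to vanish. This is the classical Volterra argument for uniqueness of Jost solutions, applied after a Fourier transform in $y$.

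Section 3 proves Theorem 2 and serves only to show sharpness. Section 4 locates the error in [K1].

We will use one symmetry. If $(V,W)$ is a wave of velocity $c$ and $\nu^3\in\mathbb R\setminus\{0\}$, then substitution in (1) shows that
$$\big(|\nu|^2V(\nu z),\ \nu^2W(\nu z)\big)\ \text{ is a wave of velocity }\nu^2c. \tag{3}$$

## 2. Proof of Theorem 1

### Step 1. Decay of $W$

By Liouville's theorem,
$$W(z)=-\frac3\pi\int\frac{\partial V(\zeta)}{z-\zeta}\,dA(\zeta).$$
Let $k\in\{1,2\}$ with $\rho>k+1$, and let $0<\delta<\min(1,\rho-k-1)$. Insert
$$\frac1{z-\zeta}=\sum_{j=0}^{k-1}\frac{\zeta^j}{z^{j+1}}+\frac{\zeta^k}{z^k(z-\zeta)}.$$
The last term contributes $O(|z|^{-k-\delta})$, because $\int|\zeta|^{-1-\delta}|z-\zeta|^{-1}dA=C_\delta|z|^{-\delta}$ by scaling. Also $\int\partial V=0$ and, for $k=2$, $\int\zeta\,\partial V=-\int V$. Hence
$$W=O(|z|^{-1-\delta})\ \text{ if }\rho>2,\qquad W=\frac{3\int V}{\pi z^2}+O(|z|^{-2-\delta})\ \text{ if }\rho>3. \tag{4}$$

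### Step 2. An ODE with real frequencies

Using (3) with $\nu^3=1$, we may assume $|\arg c|\le\pi/3$ or $c=0$. Write $c=2(a+ib)$. Then $a\ge0$ and $|b|=\kappa\sqrt3\,a$ with $0\le\kappa\le1$. If $c\notin\Sigma$, then $a>0$ and $\kappa<1$.

With $VW=J_1+iJ_2$, the first equation in (1) reads
$$V_{xxx}-3V_{xyy}+aV_x+bV_y=-\partial_xJ_1-\partial_yJ_2.$$
Take the Fourier transform in $y$ and put $r=3\eta^2+a$. For each $\eta\in\mathbb R$ we obtain, in distributions in $x$,
$$\prod_{j=1}^3(\partial_x-i\lambda_j)\,\hat V=-\partial_x\hat J_1-i\eta\hat J_2, \tag{5}$$
where the $\lambda_j$ are the roots of $\lambda^3-r\lambda-b\eta$.

The AM–GM inequality applied to $r=3\eta^2+\frac a2+\frac a2$ gives $81a^2\eta^2\le4r^3$. So the discriminant satisfies
$$\prod_{j<k}(\lambda_j-\lambda_k)^2=4r^3-27b^2\eta^2\ \ge\ 4(1-\kappa^2)r^3\ \ge\ 0. \tag{6}$$
The roots are therefore real. Discard the finitely many $\eta$ at which the discriminant vanishes, and order the roots as $\lambda_1<\lambda_2<\lambda_3$.

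Since $\sum\lambda_j=0$ and $\sum\lambda_j^2=2r$, we have
$$\lambda_1<0<\lambda_3,\qquad 9\eta^2\le3r\le(\lambda_3-\lambda_1)^2\le4r.$$
By the last bound and (6), every gap satisfies $(\lambda_j-\lambda_k)^2\ge(1-\kappa^2)a/4$. Thus $2/|\lambda_j-\lambda_k|\le L$ for $j\ne k$, where
$$L=\frac4{\sqrt{(1-\kappa^2)a}}\in(0,\infty].$$
This constant is independent of $\eta$, and it is finite when $c\notin\Sigma$.

### Step 3. Solving from $x=+\infty$

Let $K(x)$ solve the homogeneous version of (5) with $K(0)=K'(0)=0$ and $K''(0)=1$. Then
$$K'-i\lambda_1K=\frac{e^{i\lambda_3x}-e^{i\lambda_2x}}{i(\lambda_3-\lambda_2)},\qquad K'-i\lambda_3K=\frac{e^{i\lambda_2x}-e^{i\lambda_1x}}{i(\lambda_2-\lambda_1)}.$$
Both expressions have modulus at most $\min(|x|,L)$. The function $K'$ is a convex combination of them, and their difference is $i(\lambda_3-\lambda_1)K$. Hence
$$|K'(x)|\le\min(|x|,L),\qquad |\eta K(x)|\le\min(|x|,L). \tag{7}$$

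Duhamel's formula gives
$$\hat V(x,\eta)=\int_x^\infty\Big(K'(x-s)\hat J_1(s,\eta)+i\eta K(x-s)\hat J_2(s,\eta)\Big)\,ds. \tag{8}$$
To justify it, fix $\eta$. Then $K$ and $K'$ are bounded, and $\hat J_1,\hat J_2$ are integrable in $s$. Both sides of (8) solve (5) and tend to $0$ as $x\to+\infty$. Their difference is a linear combination of the $e^{i\lambda_jx}$ that tends to $0$. It vanishes because the $\lambda_j$ are real.

Put $N(x)=\|V(x,\cdot)\|_{L^2(\mathbb R)}$ and $\omega(x)=\sup_y|W(x,y)|$. Both functions are bounded and continuous. By (7), (8), Minkowski's inequality and Plancherel's theorem,
$$N(x)\le2\int_x^\infty\min(s-x,L)\,\omega(s)N(s)\,ds. \tag{9}$$

### Step 4. Gronwall's inequality

Fix $x_0\in\mathbb R$. For $s,x\ge x_0$ set
$$h(s)=2\min(s-x_0,L)\,\omega(s),\qquad G(x)=\int_x^\infty hN\,ds.$$
In cases (a) and (b), $h$ is integrable by (4). In case (c), $h(s)=O(1/s)$, while $N$ and $G$ decay faster than every power. So in all three cases
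$$G(x)\exp\int_{x_0}^xh\,ds\ \longrightarrow\ 0\qquad(x\to+\infty).$$
By (9) we have $N\le G$, so $G'=-hN\ge-hG$. The displayed quantity is therefore nonnegative and nondecreasing, and so it is identically zero. Hence $N(x_0)\le G(x_0)=0$.

Since $x_0$ was arbitrary, $V=0$, and then $W=0$. ∎

## 3. Proof of Theorem 2

### 3.1. A bilinear identity

We use Hirota's bilinear method [H]. For holomorphic $f,g$ put
$$D^n(f,g)=\partial_s^n\big[f(z+s)g(z-s)\big]_{s=0},$$
and extend this linearly to polynomials $P(D)$. Directly from the definition,
$$P(D)(e^{\alpha z}f,e^{\beta z}g)=e^{(\alpha+\beta)z}P(D+\alpha-\beta)(f,g). \tag{10}$$

Let $\tau=\sum_jF_j\overline{G_j}$ be a finite sum with $F_j,G_j$ entire, and suppose $\tau>0$ everywhere. Put
$$\varphi=\log\tau,\qquad V=-8\varphi_{z\bar z},\qquad W=24\varphi_{zz}. \tag{11}$$
Then $\bar\partial W=-3\partial V$, and $8\partial^2V+2VW+cV=-64Q$, where
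$$Q=\varphi_{zzz\bar z}+6\varphi_{zz}\varphi_{z\bar z}+\tfrac c8\varphi_{z\bar z}.$$
So (1) reduces to $\operatorname{Re}\partial Q=0$. With $B=D^3+\frac c8D$ we have
$$\tau^2Q=\sum_{j<k}B(F_j,F_k)\,\overline{D(G_j,G_k)}. \tag{12}$$

To see this, apply $(\partial_s^3+\frac c8\partial_s)\partial_t$ at $s=t=0$ to $\tau(z+s,\bar z+t)\,\tau(z-s,\bar z-t)$. Writing $\tau=e^\varphi$ gives $2\tau^2Q$. Writing $\tau=\sum F_j\overline{G_j}$ gives twice the right side of (12).

### 3.2. A moving wave: proof of part (a)

Example (2) covers $c=0$. By (3), it remains to treat one negative velocity. Take $c=-8/3$, so that $B=D^3-\frac13D$. Define
$$\begin{aligned}
\theta&=z^6+30z^4-180z^2-2520, &\qquad \sigma&=\tfrac2{15}z,\\
p&=z^3-6z^2+18z-12, & f&=e^{z/3}p,\\
q&=z^3+6z^2+18z+12, & g&=e^{-z/3}q.
\end{aligned}$$
Note that $g(z)=-f(-z)$. For small $\epsilon>0$ let
$$\tau=|\theta|^2+\epsilon H-\epsilon^2|\sigma|^2,\qquad H=f\bar g+g\bar f=2\operatorname{Re}\big(e^{2iy/3}p\bar q\big).$$
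This form is suggested by iterated Moutard transformations, as in [TT, C]. We verify directly that (11) gives the required wave.

**Positivity.** We first show that $H>0$ at the zeros of $\theta$. The cubic $t^3+30t^2-180t-2520$ has signs $-,+,+,-,-$ at $t=-36,-25,-9,-6,9$. So the six zeros of $\theta$ are $\pm x_1,\pm iy_1,\pm iy_2$, with
$$x_1>3,\qquad \sqrt6<y_1<3,\qquad 5<y_2<6.$$
At $\pm x_1$ we have $H=2pq=2(x_1^6+180x_1^2-144)>0$.

On the imaginary axis $H(iy)=-2\operatorname{Re}\big(f(iy)^2\big)$, which is even in $y$. For $y>\sqrt2$, the number $f(iy)$ is nonzero and has argument
$$\alpha(y)=\frac y3+\arctan\frac{y(18-y^2)}{6(y^2-2)}.$$
The fraction inside the arctangent equals $\frac16\big(\frac{16y}{y^2-2}-y\big)$, so it is decreasing. It lies in $(0,\sqrt3)$ on $[\sqrt6,3]$ and in $[-\frac9{17},0)$ on $[5,6]$. Therefore
$$\tfrac{\sqrt6}3<\alpha(y_1)<1+\tfrac\pi3,\qquad \tfrac53-\tfrac9{17}<\alpha(y_2)<2.$$
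Both angles lie in $(\pi/4,3\pi/4)$, so $H>0$ at the imaginary zeros too.

Choose a bounded neighborhood of the six zeros on which $H$ has a positive lower bound. On it, $\tau\ge\epsilon(H-\epsilon|\sigma|^2)>0$ for small $\epsilon$. Outside it, $H/|\theta|^2$ and $|\sigma/\theta|^2$ are bounded. Hence $\tau>0$ on all of $\mathbb C$ for small $\epsilon>0$.

**Decay.** For large $|z|$, the function $\tau/|\theta|^2-1$ and all its derivatives are $O(|z|^{-6})$. Since $\log|\theta|^2$ is harmonic there, $V$ and all its derivatives are $O(|z|^{-6})$. Moreover,
$$W=24(\theta'/\theta)'+O(|z|^{-6})\sim-144z^{-2}.$$
So $W\to0$, and (4) gives $\int V=-48\pi$. In particular $V\ne0$.

**The equation.** We have $\tau=\sum_{j=1}^4F_j\overline{G_j}$ with
$$F=(\theta,\sigma,f,g),\qquad G=(\theta,-\epsilon^2\sigma,\epsilon g,\epsilon f).$$
Let $\mu=(0,0,-\frac2{27},\frac2{27})$. The function
$$S=\sum_j\mu_jF_j\overline{G_j}=\tfrac{2\epsilon}{27}(g\bar f-f\bar g)$$
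is purely imaginary. It suffices to prove $Q=\bar\partial(S/\tau)$, because then $\partial Q=\frac14\Delta(S/\tau)$ is purely imaginary.

By (12) and the quotient rule,
$$\tau^2\big(Q-\bar\partial(S/\tau)\big)=\sum_{j<k}E_{jk}\,\overline{D(G_j,G_k)},\qquad E_{jk}=B(F_j,F_k)-(\mu_j-\mu_k)F_jF_k.$$
This sum vanishes because of the following three identities.

*(i) $E_{13}=E_{23}=E_{14}=E_{24}=0$.* For any holomorphic $h$, (10) gives $B(f,h)+\frac2{27}fh=e^{z/3}(D^3+D^2)(p,h)$. Expanding,
$$(D^3+D^2)(p,h)=-6(z-1)(zh'-h)+(z^3+3z^2-18z+42)h''-ph'''.$$
This clearly vanishes for $h=\sigma$. For $h=\theta$ we have
$$z\theta'-\theta=5\Omega,\qquad \theta''=30(z^4+12z^2-12),\qquad \text{where }\ \Omega=z^6+18z^4-36z^2+504.$$
The required vanishing is then the polynomial identity
$$(z^3+3z^2-18z+42)(z^4+12z^2-12)-(4z^3+24z)\,p=(z-1)\Omega.$$
Thus $E_{13}=E_{23}=0$. The substitution $z\mapsto-z$ gives $E_{14}=E_{24}=0$.

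*(ii) $D(G_1,G_2)=D(G_3,G_4)$.* Expansion gives
$$\begin{aligned}
pq&=z^6+180z^2-144, &\qquad D(p,q)&=12z^4-144z^2+432,\\
D^2(p,q)&=-6z^4+144z^2-936, & D^3(p,q)&=-144z^2+1440.
\end{aligned}$$
Hence $D(f,g)=D(p,q)+\frac23pq=\frac23\Omega=D(\theta,\sigma)$. Both sides of (ii) equal $-\frac23\epsilon^2\Omega$.

*(iii) $E_{12}+E_{34}=0$.* Using $D(\theta,\sigma)=D(f,g)$ and (10),
$$\begin{aligned}
E_{12}+E_{34}&=D^3(\theta,\sigma)+\big(D^3-\tfrac23D+\tfrac4{27}\big)(f,g)\\
&=D^3(\theta,\sigma)+\big(D^3+2D^2+\tfrac23D\big)(p,q)\\
&=(4z^4-48z^2+144)+(-4z^4+48z^2-144)=0.
\end{aligned}$$

This proves Theorem 2(a). ∎

### 3.3. Stationary waves: proof of part (b)

Let $f,g$ now be coprime nonzero polynomials with
$$D^3(f,g)=0,\qquad k:=\deg f-\deg g\ge1.$$
Take $c=0$ and $\tau=|f|^2+|g|^2>0$. Then $Q=0$ by (12), so (11) gives a smooth rational wave with $W=O(|z|^{-2})$. Away from the zeros of $f$,
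$$V=-\frac{8\,|(g/f)'|^2}{(1+|g/f|^2)^2}.$$
So $V\ne0$, and $V$ and all its derivatives are $O(|z|^{-2k-2})$.

It remains to make $k$ arbitrarily large. We use a recursion of Burchnall–Chaundy type, as in Loutsenko [L]. Start from $(f,g)=(z,1)$. Given a pair as above in which $f$ has simple zeros, we construct another such pair with $k$ replaced by $k+3$.

With $u=(f'/f)'$, expansion gives, for every $h$,
$$D^3(h,f)=f^2\big[(h/f)'''+6u\,(h/f)'\big]. \tag{13}$$
So $\psi=(g/f)'$ solves $\psi''+6u\psi=0$. Its poles are the zeros of $f$, and they are double with zero residue.

At a zero of $\psi$ the coefficient $u$ is regular, so $\psi'\ne0$ and $\psi''=0$ there. Hence $\psi^{-2}$ has no residues and has a rational primitive $R$. The function $R\psi$ solves the same ODE as $\psi$ and is regular at the zeros of $\psi$.

At a zero $z_0$ of $f$ we have $R=R(z_0)+O((z-z_0)^5)$, so $R\psi-R(z_0)\psi$ is regular at $z_0$. It follows that $R\psi=(h/f)'$ for a polynomial $h$. By (13), $D^3(h,f)=0$.

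At infinity, $\psi$ has order $z^{-k-1}$ and $R$ has order $z^{2k+3}$. Therefore $\deg h-\deg f=k+3$.

Choose $t$ so that $h+tg$ does not vanish at any zero of $f$. Then choose $s$ so that $-s$ is not a critical value of $(h+tg)/f$. The polynomial $\tilde f=h+tg+sf$ has simple zeros and is coprime to $f$. It satisfies $D^3(\tilde f,f)=0$ and $\deg\tilde f-\deg f=k+3$. So $(\tilde f,f)$ is the required pair. ∎

For example, $(f,g)=(z^5+1,z)$ gives a stationary wave with decay $|z|^{-10}$.

## 4. Where the original argument fails

This remark is not used in the proofs. Lemma 3.2 of [K1] asserts, in that paper's notation, that $\partial_ta_2^{\rm r}=24\lambda^2a_1^{\rm r}$. From this it is deduced that every localized wave has $\int V=0$.

The derivation in Appendix A.4 of [K1] integrates $\int e^{-i\lambda z}w\,\partial\bar\partial\psi_2^{\rm r}$ by parts without a boundary term. However, $e^{-i\lambda z}\partial\psi_2^{\rm r}\sim i\lambda z$, and by (4) the leading term of $w$ is $3(\int V)/(\pi z^2)$. The boundary integral over a large circle therefore tends to a nonzero constant times $\lambda\int V$. The corresponding formula at nonzero energy in [K3] does contain a term proportional to $\int V$.

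The omitted term vanishes when $\int V=0$. In that case Theorem 1(b) gives the conclusion of (K) at every velocity.
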